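\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\newcommand{\indeg}{\mathit{in}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\flow}{\mathit{flow}}
\newcommand{\key}{\mathit{key}}
\newcommand{\sel}{\mathit{sel}}
\newcommand{\lab}{\mathit{label}}
\newcommand{\kec}{\leftrightarrow_{k}}
\DeclareMathOperator{\rank}{rank}

\title{{\bf Fully Dynamic Dominators and $k$-Edge-Connectivity\\ in Directed Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the dominator tree and the $k$-edge-connected blocks of a directed graph can be maintained under both insertions and deletions of edges in truly subquadratic time. On a graph with $n$ vertices, an update takes $O(n^{1.529})$ time for the dominator tree and $O(k^{4.529}n^{1.529})$ time for the blocks, in the worst case. Between updates we can:
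\begin{itemize}
\item Decide in constant time whether one vertex dominates another, and whether two vertices are $k$-edge-connected.
\item List in $O(n)$ time the dominator tree, the $k$-edge-connected blocks, the strong bridges and the strong articulation points.
\end{itemize}
The algorithms are randomized, and are correct with high probability against an adaptive adversary. As far as we know, no update time of the form $O(n^{2-\varepsilon})$ was available for dominators, or for any $k\ge 2$. Our exponent equals the one known for the special cases of single-source reachability and strongly connected components.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps the solution of a problem up to date while the graph changes, and the first question about it is whether it can beat recomputation. The answer often depends on the changes that are allowed. \emph{Incremental} algorithms handle only insertions of edges and \emph{decremental} algorithms only deletions, so both can charge their work to some quantity that moves in one direction. A \emph{fully dynamic} algorithm must handle any mixture of the two.

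We study two problems on directed graphs (digraphs) in the fully dynamic setting. Let $G=(V,E)$ be a digraph with $n$ vertices and $m$ edges, and let $s$ be a start vertex. A vertex $y$ \emph{dominates} a vertex $v$ that is reachable from $s$ if no path from $s$ to $v$ avoids $y$. Dominance is the ancestor relation of a tree rooted at $s$, the \emph{dominator tree}. Two vertices $u$ and $v$ are \emph{$k$-edge-connected}, written $u\kec v$, if they are equal or if each has $k$ edge-disjoint paths to the other. This is an equivalence relation. Following~\cite{GIP16}, we call its classes the \emph{$k$-edge-connected blocks} of $G$; much of the later literature calls them $k$-edge-connected components. For $k=1$ they are the strongly connected components (SCCs). Finally, a \emph{strong bridge} is an edge, and a \emph{strong articulation point} is a vertex, whose deletion leaves more SCCs than before.

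The problem of updating a dominator tree arose in compilers and has been studied since the 1980s~\cite{CR88,SGL97,GILS12}. Efficient algorithms exist for insertions alone and for deletions alone, and the same is true for the $2$-edge-connected blocks. When the two kinds of update are mixed, we know of no bound for either problem on general digraphs that improves on running a linear-time static algorithm~\cite{AHLT99,GILP15} after every update. On a dense graph that costs $\Theta(n^2)$. In contrast, single-source reachability~\cite{San04} and SCCs~\cite{KS23} can be maintained in $O(n^{1.529})$ time per update. The question is whether quadratic time becomes necessary once we ask about connectivity that survives failures.

\paragraph{Our Results.}
We show that it does not. After polynomial preprocessing, we obtain the following worst-case bounds for the insertion or deletion of an edge in an arbitrary digraph.
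\begin{itemize}
\item The dominator tree is maintained explicitly in $O(n^{1.529})$ time (Theorem~\ref{thm:dom}). The same bound holds for the strong bridges and the strong articulation points (Theorem~\ref{thm:queries}).
\item For every $k$, the $k$-edge-connected blocks are maintained explicitly in $O(k^{4.529}n^{1.529})$ time (Theorem~\ref{thm:blocks}). This is $O(n^{1.529})$ for fixed $k$, and $O(n^{1.99})$ for all $k\le n^{1/10}$.
\end{itemize}
The algorithms are Monte Carlo, and the updates may depend on earlier answers. They use dynamic matrix inversion, and hence fast matrix multiplication, as a black box. For fixed $k$, one edge update changes $\widetilde O(1)$ entries of matrices of order $O(n)$ and reads $\widetilde O(n)$ entries of their inverses.\footnote{The notation $\widetilde O(\cdot)$ omits factors polylogarithmic in $n$.} A faster implementation of these two operations would improve all of our bounds.

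\paragraph{Related Work.}
Dominator trees can be maintained in $O(mn)$ total time under insertions~\cite{AL96,GILS12} and in $O(mn\log n)$ total time under deletions~\cite{GHIKP17}. Georgiadis, Italiano and Parotsidis~\cite{GIP16} maintain the $2$-edge-connected blocks under insertions in $O(mn)$ total time. Georgiadis, Giannis and Italiano~\cite{GGI25} reduce this to $O(n^2\log n)$, and handle deletions in strongly connected digraphs in $n^{2+o(1)}$ total time. Statically, the $k$-edge-connected blocks can be found in linear time for $k\le3$~\cite{GILP15,GIK24}, in $\widetilde O(m\sqrt n)$ time for $k=4$~\cite{GKKPP26}, and in $\widetilde O((kn)^\omega)$ time in general~\cite{AJ23}, where $\omega$ is the exponent of matrix multiplication. Rank-one updates turn the last algorithm into a fully dynamic one, whose update time for fixed $k$ is again quadratic.

Undirected graphs behave very differently: for fixed $k$, pairwise $k$-edge-connectivity can be maintained in $n^{o(1)}$ time per operation~\cite{JS21}. In digraphs, the Strong Exponential Time Hypothesis excludes $O(m^{1-\varepsilon})$ time per operation already for counting SCCs or reachable vertices~\cite{AW14}, and also for queries about strong connectivity under one failure~\cite{GIP18}. So one cannot expect to beat linear-time recomputation at all densities, and our gain is on dense graphs. Such gains began with Sankowski's dynamic matrix inverse~\cite{San04}. They were extended to SCCs by Karczmarz, Mukherjee and Sankowski~\cite{KMS22} and by Karczmarz and Smulewicz~\cite{KS23}, whose result is the case $k=1$ of Theorem~\ref{thm:blocks}. The exponent of Sankowski's structure is tight under a hinted matrix-vector conjecture~\cite{BNS19}. That conjecture was recently refuted in a different range of its parameter~\cite{AV26}, and we make no claim of optimality.

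\paragraph{Our Techniques.}
Combining~\cite{San04} with the algebraic encoding of edge connectivity in~\cite{CLL13,AJ23} gives an oracle that evaluates a flow of constant value in $O(n^{0.529})$ time. Thus a single pair of vertices is easy to test. The difficulty is to recover the whole structure, since pairwise tests alone need $\Omega(n^2)$ queries to confirm that a tree is a star or that all blocks are singletons. We can afford only about $n$ queries.

Our starting point is the labeling idea of~\cite{GIP16}. There, a vertex is labeled with the nearest bridge that separates it from the start vertex, and with a canonical vertex of its SCC in the part of the graph behind that bridge. The same is done in the reverse graph, and the $2$-edge-connected blocks are obtained by sorting the labels. We construct an analogue of this label for every $k$, using $\widetilde O(k)$ oracle queries per vertex. The bridge becomes a minimum cut from a random pivot and a random sample. We never find the edges of this cut, and name it by a linear subspace instead. The canonical vertex becomes a list of at most $k$ \emph{anchors}. We find them through flows in two-layer auxiliary graphs, and prove that at least one of them is in the right SCC. Our labels need not separate all blocks at once. However, they never split a block, and they divide any union of blocks evenly enough that $O(\log n)$ rounds suffice. The subspaces also identify sibling subtrees of the dominator tree, which lets us rebuild that tree with $O(n\log^2 n)$ queries.

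Several ingredients come from elsewhere. Inclusion-minimal minimum cuts serve as labels in the static algorithms of~\cite{GIK24,GKKPP26}. The counting argument for a random pivot is modeled on one for Gomory--Hu trees~\cite{AKT20}. Samples that meet every large SCC left by a few failures are studied in~\cite{ALLS25}. Our selectors are the usual sampling device of graph sketching~\cite{AGM12,KKM13}, and splitting a tree along a random path is familiar from the reconstruction of bounded-degree trees~\cite{WH19}.

\section{Cuts, auxiliary graphs and flow queries}
\label{sec:prelim}

Digraphs have no loops or parallel edges, the vertex set $V=\{1,\dots,n\}$ is fixed, and $1\le k\le n$. We write $G[X]$ for the subgraph induced by $X$ and $G^R$ for $G$ with all edges reversed. A statement holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, for a constant $c$ of our choice. We consider sequences of $n^{O(1)}$ operations on a RAM with $O(\log n)$-bit words.

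\subsection{Terminals, flows, and extreme cuts}

Let $\indeg(X)$ be the number of edges that enter a vertex set $X$. Let $A$ and $B$ be multisets of vertices. We write $A+B$ for their sum, and $kS$ for the multiset with $k$ copies of each vertex of a set $S$; we identify a vertex with its singleton. Let $\varphi(A,B)$ be the largest number of edge-disjoint paths from $A$ to $B$ such that each element of $A$ starts at most one path and each element of $B$ ends at most one. Paths without edges are allowed. Counting with multiplicity, define
\[
\cost_{A,B}(X)=\indeg(X)+|A\cap X|+|B\setminus X| .
\]
Attach a new source to the elements of $A$ and a new sink to those of $B$. The max-flow min-cut theorem and the lattice property of minimum cuts then read as follows.

\begin{property}[\cite{FF62}]
\label{prop:mincut}
We have $\varphi(A,B)=\min_{X\subseteq V}\cost_{A,B}(X)$. The sets that attain the minimum are closed under union and intersection.
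\end{property}

We call these sets the \emph{minimizers} of $(A,B)$. We denote the smallest by $M(A,B)$ and the largest by $Z(A,B)$.

An \emph{$(S,u)$-cut} is a set $X$ that contains the vertex $u$ and is disjoint from the set $S$. Its \emph{value} is $\indeg(X)$. Let $\lambda(S,u)$ be the least value of such a cut, or $\infty$ if $u\in S$. For $A=kS$ and $B=ku$, an $(S,u)$-cut costs its value, every other set costs at least $k$, and the empty set costs exactly $k$. Hence $\varphi(kS,ku)=\min\{k,\lambda(S,u)\}$. If this number is less than $k$, the minimizers are exactly the minimum $(S,u)$-cuts. In particular, we get the following description of the blocks, which are the same in $G$ and in $G^R$.

\begin{property}
\label{prop:blocks}
We have $u\kec v$ if and only if every set $X$ with $\indeg(X)<k$ contains both $u$ and $v$ or neither of them.
\end{property}

Membership in the two extreme minimizers can be read from flow values.

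\begin{lemma}
\label{lem:member}
For every vertex $w$:
\begin{itemize}
\item[(i)] $\varphi(A+w,B)>\varphi(A,B)$ if and only if $w\in M(A,B)$;
\item[(ii)] $\varphi(A,B+w)>\varphi(A,B)$ if and only if $w\notin Z(A,B)$.
\end{itemize}
\end{lemma}
\begin{proof}
Adding $w$ to $A$ raises the cost of the sets that contain $w$ by one and leaves the other costs unchanged. So the minimum rises exactly when every minimizer contains $w$. Similarly, adding $w$ to $B$ raises the minimum exactly when no minimizer contains $w$.
\end{proof}

\subsection{Two-layer graphs and selectors}
\label{sec:selectors}

We will need to pick a canonical vertex from a set of the form $M(A_2,B_2)\setminus Z(A_1,B_1)$ without testing the vertices one by one. For $J\subseteq V$, the \emph{two-layer graph} $G\langle J\rangle$ consists of two disjoint copies $G'$ and $G''$ of $G$, together with an edge $(w',w'')$ for each $w\in J$. Primes indicate the copy in which a vertex or a multiset is placed.

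\begin{lemma}
\label{lem:layers}
The set $J$ meets $M(A_2,B_2)\setminus Z(A_1,B_1)$ if and only if
\[
\varphi_{G\langle J\rangle}(A_1'+A_2'',\,B_1'+B_2'')>\varphi(A_1,B_1)+\varphi(A_2,B_2).
\]
\end{lemma}
\begin{proof}
For $X_1,X_2\subseteq V$, the cost of $X_1'\cup X_2''$ in $G\langle J\rangle$ is
\[
\cost_{A_1,B_1}(X_1)+\cost_{A_2,B_2}(X_2)+|J\cap(X_2\setminus X_1)|.
\]
Thus the inequality fails exactly when there are minimizers $X_1$ of $(A_1,B_1)$ and $X_2$ of $(A_2,B_2)$ such that $J$ misses $X_2\setminus X_1$. All these differences contain $M(A_2,B_2)\setminus Z(A_1,B_1)$, which is itself one of them.
\end{proof}

We can maintain $G\langle J\rangle$ only for a few sets $J$, chosen in advance. A \emph{selector} consists of independent random sets $J_{r,\ell}$, for $1\le r\le \Theta(\log n)$ and $1\le\ell\le\lceil\log_2 n\rceil+1$, where $J_{r,\ell}$ contains each vertex independently with probability $2^{-\ell}$. Given $T\subseteq V$, take the lexicographically first pair $(r,\ell)$ with $|T\cap J_{r,\ell}|=1$, and let $\sel(T)$ be the vertex in this intersection. If there is no such pair, $\sel(T)$ is undefined. Each bit position in the names of the vertices splits $J_{r,\ell}$ into two parts, according to the value of that bit. These $O(\log^3 n)$ parts are the \emph{test sets} of the selector.

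\begin{lemma}
\label{lem:selector}
If $T$ is nonempty and independent of the selector, then $\sel(T)$ is defined w.h.p. It can be computed in $O(\log^3 n)$ time once we know which test sets meet $T$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil\log_2|T|\rceil+1$ and $\mu=|T|2^{-\ell}$, so $1/4<\mu\le1/2$. For each $r$, the event $|T\cap J_{r,\ell}|=1$ has probability at least $\mu(1-\mu)\ge1/8$. These events are independent, which gives the first claim. Next, $T\cap J_{r,\ell}$ is a singleton exactly when, for every bit position, just one of the two corresponding test sets meets $T$. In that case the outcomes spell the name of the vertex.
\end{proof}

\subsection{A fully dynamic flow oracle}
\label{sec:oracle}

Let $H$ be a digraph with $N=\Theta(n)$ vertices, and let $2\le\kappa\le 2n$. A \emph{$\kappa$-oracle} for $H$ supports edge insertions, edge deletions, and two queries. Their arguments are multisets $A$ and $B$ such that no vertex has more than $\kappa$ copies in $A$, and $1\le|B|\le\kappa$.
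\begin{itemize}
\item $\flow(A,B)$ returns $\min\{\kappa,\varphi(A,B)\}$.
\item $\key(A,B)$ returns a string of $O(|A||B|)$ words, with the following guarantee. Suppose that $B_1$ and $B_2$ have no vertex in common and that $\varphi(A,B_1),\varphi(A,B_2)<\kappa$. Then, in the current graph,
\begin{equation}
\label{eq:key}
\key(A,B_1)=\key(A,B_2)\iff\varphi(A,B_1)=\varphi(A,B_2)=\varphi(A,B_1+B_2).
\end{equation}
\end{itemize}
We implement it with Sankowski's data structure; see~\cite{BNS19} for the numerical value of the exponent.

\begin{theorem}[\cite{San04}]
\label{thm:inverse}
There is a constant $\rho$ with $1/2\le\rho<0.529$ for which the following holds. A nonsingular $\nu\times\nu$ matrix over a field can be preprocessed in $\nu^{\omega+o(1)}$ field operations so that, as long as it stays nonsingular, an entry can be changed in $O(\nu^{1+\rho})$ operations and an entry of its inverse can be read in $O(\nu^{\rho})$ operations. Both bounds are worst-case.
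\end{theorem}

The matrix we use is a variant of those in~\cite{CLL13,AJ23}. We include a proof because we need arbitrary multisets of terminals. Let $\mathbb F$ be a field of prime order $p=n^{\Theta(1)}$. Choose independent uniform vectors in $\mathbb F^\kappa$: two vectors $f_e,g_e$ for each edge $e$, and vectors $\alpha_{v,i},\beta_{v,i}$, $1\le i\le\kappa$, for each vertex $v$. Let $K$ be the $\kappa N\times\kappa N$ matrix whose $\kappa\times\kappa$ block $K_{uv}$ is $f_eg_e^{\mathsf T}$ if $e=(u,v)$ is an edge, and zero otherwise. Put $W=(I-K)^{-1}$. Let $L(A,B)$ be the matrix with rows indexed by $A$ and columns indexed by $B$ in which the $i$-th copy of $u$ and the $h$-th copy of $v$ have the entry $\alpha_{u,i}^{\mathsf T}W_{uv}\beta_{v,h}$.

\begin{lemma}
\label{lem:rank}
Fix $H$ and multisets $A,B$ with all multiplicities at most $\kappa$. With probability at least $1-4\kappa^2N/p$, the matrix $I-K$ is nonsingular and
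\[
\min\{\kappa,\varphi(A,B)\}\le\rank L(A,B)\le\varphi(A,B).
\]
\end{lemma}
\begin{proof}
Treat the coordinates of all the vectors as indeterminates, and write $L=L(A,B)$. The polynomial $\Delta=\det(I-K)$ has constant term $1$. It has degree at most $2\kappa N$, and so does every entry of $\Delta L$.

For the upper bound, let $X$ be a minimizer of $(A,B)$. Write $K=K_0+K_1$, where $K_1$ holds the blocks of the edges that enter $X$. Then $\rank K_1\le\indeg(X)$. The determinant of $I-K_0$ also has constant term $1$, so $W_0=(I-K_0)^{-1}$ exists. The submatrix of $I-K_0$ with rows outside $X$ and columns in $X$ is zero, and hence so is the same submatrix of $W_0$. Since $W-W_0=WK_1W_0$, the corresponding submatrix of $W$ has rank at most $\indeg(X)$. Therefore $L$ has rank at most $\indeg(X)$ after we remove its $|A\cap X|$ rows in $X$ and its $|B\setminus X|$ columns outside $X$. It follows that $\rank L\le\cost_{A,B}(X)=\varphi(A,B)$. All larger minors of $\Delta L$ are zero polynomials, so the bound holds for every substitution with $\Delta\ne0$.

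For the lower bound, let $r=\min\{\kappa,\varphi(A,B)\}$, and take $r$ edge-disjoint simple paths $\pi_1,\dots,\pi_r$ as in the definition of $\varphi$. Substitute the $i$-th unit vector for $f_e$ and $g_e$ on every edge $e$ of $\pi_i$, for the vector $\alpha$ of the element of $A$ that starts $\pi_i$, and for the vector $\beta$ of the element of $B$ that ends it. Set all other vectors to zero. Now $K$ is a direct sum over the $\kappa$ coordinates, and in coordinate $i\le r$ it is the adjacency matrix of $\pi_i$. So $K$ is nilpotent, $\Delta=1$, and $W=\sum_{h\ge0}K^h$. The submatrix of $L$ on the ends of the paths is then the identity. Thus some $r\times r$ minor of $\Delta L$ is a nonzero polynomial. Its product with $\Delta$ has degree at most $4\kappa^2N$, and the Schwartz--Zippel lemma~\cite{Sch80} completes the proof.
\end{proof}

\begin{lemma}
\label{lem:oracle}
There is a $\kappa$-oracle with preprocessing time $(\kappa n)^{\omega+o(1)}$ and worst-case update time $O(\kappa^2(\kappa n)^{1+\rho})$. A query in which $A$ has $a$ distinct vertices and $B$ has $b$ distinct vertices takes $O(ab\kappa^2(\kappa n)^\rho)$ time. On any fixed sequence of $n^{O(1)}$ operations, the oracle is correct w.h.p.
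\end{lemma}
\begin{proof}
We maintain $I-K$ by Theorem~\ref{thm:inverse}, drawing $f_e$ and $g_e$ when $e$ is inserted. An edge update changes $\kappa^2$ entries. The determinant of each intermediate matrix is a polynomial in the random values with constant term $1$ and degree at most $2\kappa N$. So w.h.p.\ all these matrices are nonsingular.

For a query we read $ab$ blocks of $W$, form $L(A,B)$ with its rows in sorted order, and bring it to reduced column echelon form. The arithmetic takes $O(ab\kappa^3)$ time. This is within the stated bound, because $\kappa\le2n$ and $\rho\ge1/2$. The query $\flow$ returns the minimum of $\kappa$ and the rank. The query $\key$ returns the nonzero columns of the echelon form, which are a canonical description of the column space.

For $p$ large enough, Lemma~\ref{lem:rank} holds w.h.p.\ for all queried pairs $(A,B)$, and also for all the polynomially many pairs $(A,B_1+B_2)$ that arise from two queries as in~\eqref{eq:key}. Then $\flow$ is correct. The matrix $L(A,B_1+B_2)$ consists of the columns of $L(A,B_1)$ and those of $L(A,B_2)$. So the two keys agree exactly when these three matrices have the same rank. By Lemma~\ref{lem:rank}, a rank equals the corresponding flow value whenever either of them is less than $\kappa$. This gives~\eqref{eq:key}.
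\end{proof}

From now on we assume that the sequence of updates is fixed and that the oracles never err. To justify this, note that everything we report is determined by the current graph and the query; lists are reported in sorted order. Fix the coins of the adversary, and consider the sequence of operations that it issues if all our answers are correct. This sequence is independent of our random choices. Our algorithms use keys only to group vertices with equal keys, and they process the groups in order of their smallest vertices. Hence, in a run on this sequence with error-free oracles, the oracle operations are independent of the random vectors, and Lemma~\ref{lem:oracle} applies to them. If this ideal run is correct and the real oracles answer its operations correctly, then by induction on time the real run coincides with it.

\section{Fully dynamic dominators}
\label{sec:dominators}

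Let $D$ be the dominator tree for the start vertex $s$. We write $d(v)$ for the parent of $v$ and $D(v)$ for the set of its descendants, including $v$. The \emph{split graph} $\widehat G$ has two vertices $v^-,v^+$ and an edge $e_v=(v^-,v^+)$ for each $v\in V$, and an edge $(u^+,v^-)$ for each $(u,v)\in E$. Thus $e_v$ is the only edge that leaves $v^-$ and the only edge that enters $v^+$. We maintain a $2$-oracle for $\widehat G$ and rebuild $D$ from it after every update. In this section all flows are in $\widehat G$.

\subsection{Ancestors and sibling subtrees}

A vertex $v$ is reachable from $s$ exactly when $\varphi(s^-,v^+)=1$. Dominance also takes one query.

\begin{lemma}
\label{lem:avoid}
For any vertices $u,v,y$, there is a path from $u$ to $v$ in $G$ that avoids $y$ if and only if $\varphi(u^-+y^-,\,v^++y^+)=2$.
\end{lemma}
\begin{proof}
Such a path, taken in $\widehat G$, and the edge $e_y$ form a flow of value two. Conversely, in a flow of value two, one path starts at $y^-$ and so uses $e_y$. The other starts at $u^-$ and does not use $e_y$. Therefore it contains neither $y^-$ nor $y^+$, and it ends at $v^+$.
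\end{proof}

\begin{lemma}
\label{lem:between}
Let $y$ be a proper ancestor of $v$ in $D$. A vertex $z\ne y$ lies on every path from $y$ to $v$ in $G$ if and only if $z$ is a proper descendant of $y$ and an ancestor of $v$.
\end{lemma}
\begin{proof}
If $z$ is a proper descendant of $y$, some path from $s$ to $y$ avoids $z$. If $z$ also dominates $v$, every continuation of this path to $v$ must contain $z$. Conversely, suppose that $z$ lies on every path from $y$ to $v$. Every path from $s$ to $v$ contains $y$, so $z$ dominates $v$. On a simple path from $s$ to $v$, the vertex $z$ comes after $y$, so $z$ does not dominate $y$. As $y$ and $z$ are both ancestors of $v$, it follows that $z$ is a proper descendant of $y$.
\end{proof}

The next lemma lets us divide the descendants of a vertex among its children without knowing the children.

\begin{lemma}
\label{lem:siblings}
Let $u$ and $v$ be distinct proper descendants of $y$ in $D$. Then $\key(2y^+,u^+)=\key(2y^+,v^+)$ if and only if $u$ and $v$ are descendants of the same child of $y$.
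\end{lemma}
\begin{proof}
Each of $u^+$ and $v^+$ is reachable from $y^+$ and has one entering edge. So $\varphi(2y^+,u^+)=\varphi(2y^+,v^+)=1$, and by~\eqref{eq:key} the keys agree exactly when $\varphi(2y^+,u^++v^+)=1$. A set of cost one for this pair avoids $y^+$ and contains at least one of $u^+,v^+$. By reachability some edge enters it, so it contains both and is entered by just one edge. Hence the keys agree exactly when a single edge lies on all paths from $y^+$ to $u^+$ and to $v^+$.

If an edge $(w^+,z^-)$ has this property, then so does $e_z$. Also $z\ne y$, since a simple path from $y^+$ does not use $e_y$. So the condition says that some vertex $z\ne y$ lies on all paths of $G$ from $y$ to $u$ and to $v$. By Lemma~\ref{lem:between}, this means that $u$ and $v$ have a common ancestor that is a proper descendant of $y$.
\end{proof}

\subsection{The Algorithm}

Procedure \textsf{BuildTree} receives $s$ and a nonempty set $U$ of vertices reachable from $s$ that contains all dominators of its members. It finds $d(v)$ for every $v\in U$. To get all of $D$, we let $U$ be the set of reachable vertices, which we find with $n$ queries; smaller sets are used in Section~\ref{sec:queries}. Write $D_U(c)=D(c)\cap U$ and $d(s)=\mathit{null}$. A \emph{task} is a pair $(q,Q)$ such that $Q=D_U(c)$ and $q=d(c)$ for some $c\in U$. The algorithm is not told which vertex of $Q$ is $c$.

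\begin{algorithm}[h]
\DontPrintSemicolon
Start with the single task $(\mathit{null},U)$.\;
\While{there are tasks}{
 \ForEach{task $(q,Q)$ present at the start of this round}{
  Remove the task, and choose $x\in Q$ uniformly at random.\;
  Find the dominators of $x$ in $Q$, and sort them by dominance as $y_1,\dots,y_h=x$.\;
  Set $d(y_1)=q$, and $d(y_i)=y_{i-1}$ for $1<i\le h$.\;
  \ForEach{$v\in Q\setminus\{y_1,\dots,y_h\}$}{
   Find by binary search the largest $i$ such that $y_i$ dominates $v$.\;
   Give $v$ the tag $\langle i,\key(2y_i^+,v^+)\rangle$.\;
  }
  For each group $Q'$ of vertices with a common tag $\langle i,\cdot\rangle$, create the task $(y_i,Q')$.\;
 }
}
\caption{\textsf{BuildTree}$(s,U)$}
\end{algorithm}

\begin{lemma}
\label{lem:tree-correct}
Procedure \textsf{BuildTree} assigns the correct parent to every vertex of $U$.
\end{lemma}
\begin{proof}
The initial pair is a task, with $c=s$. Consider a task with $Q=D_U(c)$. Since $U$ contains all dominators of $x$, the list $y_1,\dots,y_h$ is the path of $D$ from $c$ to $x$. So these vertices get their correct parents. The rest of $Q$ is the disjoint union of the sets $D_U(c')$, where $c'\in U$ is off the path and its parent $y_i$ is on it. A vertex in such a set is dominated by $y_1,\dots,y_i$ and by no later vertex of the path, so the binary search returns $i$. By Lemma~\ref{lem:siblings}, the groups are exactly the sets $D_U(c')$. Hence the new pairs are tasks, and each is smaller than $Q$.
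\end{proof}

\subsection{Running time of \textsf{BuildTree}}

\begin{lemma}
\label{lem:tree-time}
W.h.p., \textsf{BuildTree} ends after $O(\log n)$ rounds and makes $O(|U|\log^2n)$ oracle queries.
\end{lemma}
\begin{proof}
The tasks of a round are disjoint, and by Lemma~\ref{lem:avoid} a task $(q,Q)$ needs $O(|Q|\log n)$ queries. It remains to count the rounds. Let $v\in Q$, and let $c^*$ be the deepest ancestor of $v$ with $|D_U(c^*)|>|Q|/2$. Then $D_U(c^*)\subseteq Q$, so $x\in D_U(c^*)$ with probability more than $1/2$. Suppose that this happens and that $v$ is put in a new task with set $D_U(c')$. The vertex $c'$ is an ancestor of $v$ but not of $x$, so it is a proper descendant of $c^*$. Hence $|D_U(c')|\le|Q|/2$.

Thus in each round, whatever happened before, with probability at least $1/2$ either $v$ gets its parent or the size of its task is at least halved. After $\lfloor\log_2n\rfloor+1$ such events, $v$ has its parent. A Chernoff bound and a union bound over $v$ finish the proof.
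\end{proof}

We stop the procedure if it exceeds this number of rounds, so the time bound always holds. The work outside the oracle is $\widetilde O(n)$. By Lemma~\ref{lem:oracle}, we obtain the following.

\begin{theorem}
\label{thm:dom}
After $n^{\omega+o(1)}$ preprocessing time, the dominator tree of a digraph with $n$ vertices can be maintained under edge insertions and deletions in $O(n^{1+\rho}\log^2n)=O(n^{1.529})$ worst-case time per update. The start vertex can be changed within the same bound. The algorithm is correct w.h.p.\ against an adaptive adversary.
\end{theorem}

\section{Fully dynamic $k$-edge-connected blocks}
\label{sec:blocks}

During preprocessing we draw $k$ independent selectors $\sel_0,\dots,\sel_{k-1}$. We maintain a $2k$-oracle for $G$, and one for $G\langle J\rangle$ for every test set $J$ of these selectors. We do the same for $G^R$. This makes $O(k\log^3n)$ oracles, and an update of $G$ changes at most two edges in each of their graphs. After every update we recompute the blocks by refining a partition of $V$ according to labels. We first define the labels for $G$; a superscript $R$ will mark the same notions in $G^R$.

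\subsection{Minimal cuts and anchors}

Fix a vertex $x$, the \emph{pivot}. Let $u$ be a vertex with $j=\lambda(x,u)<k$, and let $M_x(u)=M(kx,ku)$ be the smallest minimum $(x,u)$-cut.

\begin{lemma}
\label{lem:reach}
Every vertex of $M_x(u)$ reaches $u$ in $G[M_x(u)]$.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices that reach $u$ in $G[M_x(u)]$. No edge goes from $M_x(u)\setminus X$ to $X$, so $\indeg(X)\le j$. Thus $X$ is a minimum $(x,u)$-cut, and $X=M_x(u)$.
\end{proof}

As in~\cite{GIP16}, we would like a canonical vertex of the SCC of $u$ behind the cut, that is, a vertex that $u$ reaches in $G[M_x(u)]$. We cannot delete the $j$ edges of the cut, because we do not know them. Instead we choose $j+1$ terminals in $M_x(u)$ that can all receive flow from $x$ and $u$ at the same time. The cut can supply only $j$ of them.

Let $B_0=\emptyset$, and for $i=0,\dots,j$ define
\[
T_i=M_x(u)\setminus Z(kx+u,\,B_i),\qquad w_i=\sel_i(T_i),\qquad B_{i+1}=B_i+w_i .
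\]
We call $w_0,\dots,w_j$ the \emph{anchors} of $u$ with respect to $x$. They need not be distinct.

\begin{lemma}
\label{lem:defined}
W.h.p., for all $x$ and $u$ with $j=\lambda(x,u)<k$, the anchors are defined and $\varphi(kx+u,B_i)=i$ for $0\le i\le j+1$.
\end{lemma}
\begin{proof}
Fix $x$ and $u$, and use induction on $i$. The equality is trivial for $i=0$. Assume that it holds for some $i\le j$, and let $Z=Z(kx+u,B_i)$. The cost of $Z$ is $i<k$, so $x\notin Z$. If $u\in Z$, then $Z$ is an $(x,u)$-cut, and its cost is at least $\indeg(Z)+1\ge j+1>i$. Hence $u\notin Z$, which shows that $T_i$ is nonempty. The set $T_i$ depends only on the selectors $\sel_0,\dots,\sel_{i-1}$, so $w_i$ is defined w.h.p.\ by Lemma~\ref{lem:selector}. Since $w_i\notin Z$ and $|B_{i+1}|=i+1$, Lemma~\ref{lem:member}(ii) gives $\varphi(kx+u,B_{i+1})=i+1$. Finally, take a union bound over $x$, $u$ and $i$.
\end{proof}

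The event in Lemma~\ref{lem:defined} depends only on the selectors. We assume from now on that it holds in $G$ and in $G^R$ after every update.

\begin{lemma}
\label{lem:anchor}
The vertex $u$ reaches at least one of its anchors in $G[M_x(u)]$.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices of $M_x(u)$ that $u$ does not reach in $G[M_x(u)]$. No edge goes from $M_x(u)\setminus X$ to $X$, so $\indeg(X)\le j$. Neither $x$ nor $u$ is in $X$. If $X$ contained all the anchors, it would have cost at most $j$ for the pair $(kx+u,B_{j+1})$. This contradicts Lemma~\ref{lem:defined}.
\end{proof}

\subsection{Labels}

Besides the pivot $x$, the labels depend on a set $S\subseteq V$, which will be a random sample. If $\lambda(x,u)\ge k$, we set $\lab(u)=\top$. Otherwise, let $j=\lambda(x,u)$ and define
\[
S_u=\{x\}\cup\bigl(S\setminus M_x(u)\bigr),\qquad
\lab(u)=\bigl\langle\, S_u,\ \key(kS_u,ku),\ (w_0,\dots,w_j)\,\bigr\rangle .
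\]
Every $(S_u,u)$-cut is an $(x,u)$-cut, and $M_x(u)$ is an $(S_u,u)$-cut. Therefore
\begin{equation}
\label{eq:same-value}
\varphi(kS_u,ku)=\lambda(S_u,u)=j .
\end{equation}
Let $Z_u=Z(kS_u,ku)$ be the largest minimum $(S_u,u)$-cut. It contains $M_x(u)$, and it plays the role that the subtree below a bridge has in~\cite{GIP16}. The next two lemmas show that the set of vertices with the label of $u$ contains the block of $u$ and lies within one SCC of $G[Z_u]$.

\begin{lemma}
\label{lem:invariant}
If $u\kec v$, then $\lab(u)=\lab(v)$.
\end{lemma}
\begin{proof}
Assume $u\ne v$. By Property~\ref{prop:blocks}, the $(x,u)$-cuts of value less than $k$ are the same sets as the $(x,v)$-cuts of value less than $k$. So either both labels are $\top$, or $\lambda(x,u)=\lambda(x,v)=j<k$ and $M_x(u)=M_x(v)$. In the second case $S_u=S_v$. The set $M_x(u)$ contains $u$ and $v$ and avoids $S_u$, so $\varphi(kS_u,ku+kv)\le j$. By~\eqref{eq:same-value} equality holds, and by~\eqref{eq:key} the keys agree.

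For the anchors, suppose that $u$ and $v$ have the same multiset $B_i$, where $i\le j$. The pairs $(kx+u,B_i)$ and $(kx+v,B_i)$ both have minimum cost $i<k$. A minimizer $X$ of either pair has $\indeg(X)<k$, so it contains both $u$ and $v$ or neither, and has the same cost for the other pair. Thus the two pairs have the same minimizers. It follows that $u$ and $v$ have the same set $T_i$, and hence the same anchor $w_i$. Induction on $i$ completes the proof.
\end{proof}

\begin{lemma}
\label{lem:scc}
If $\lab(u)=\lab(v)\ne\top$, then $u$ and $v$ are in the same SCC of $G[Z_u]$.
\end{lemma}
\begin{proof}
Assume $u\ne v$. The two vertices have equally many anchors, so $\lambda(x,u)=\lambda(x,v)=j$. They also have $S_u=S_v$ and equal keys, so $\varphi(kS_u,ku+kv)=j$ by~\eqref{eq:key} and~\eqref{eq:same-value}. Since $j<k$, a minimizer $X$ of this pair contains $u$ and $v$, avoids $S_u$, and has $\indeg(X)=j$. Thus $X$ is a minimum $(S_u,u)$-cut, and $v\in X\subseteq Z_u$. Consequently $Z_u$ is an $(x,v)$-cut of value $j$, so it contains $M_x(v)$ as well as $M_x(u)$.

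By Lemma~\ref{lem:anchor}, $u$ reaches one of its anchors $w$ within $M_x(u)$. Since $w$ is also an anchor of $v$, it lies in $M_x(v)$, and by Lemma~\ref{lem:reach} it reaches $v$ within $M_x(v)$. Hence $u$ reaches $v$ within $M_x(u)\cup M_x(v)\subseteq Z_u$. In the same way, $v$ reaches $u$ within this union.
\end{proof}

The set $Z_u$ may be much larger than $M_x(u)$. The purpose of the sample is to ensure that the SCC of $u$ in $G[Z_u]$ has few relevant vertices outside $M_x(u)$. Put $t=\lceil16k\ln n\rceil+24$.

\begin{lemma}
\label{lem:sample}
Fix $x$ and a nonempty set $P\subseteq V$, and let $S$ consist of $t$ independent uniform samples from $P$. With probability at least $15/16$, every vertex $u$ with $\lab(u)\ne\top$ satisfies
\[
\bigl|\{v\in P:\lab(v)=\lab(u)\}\bigr|\le|M_x(u)\cap P|+|P|/8 .
\]
\end{lemma}
\begin{proof}
For a vertex $u$ with $\lambda(x,u)<k$ and a set $F$ of fewer than $k$ edges, let $Y(u,F)$ be the set of vertices of $P\setminus M_x(u)$ that are in the SCC of $u$ in $G-F$. There are at most $n(m+1)^{k-1}\le n^{2k}$ such sets, and they do not depend on $S$. A set with more than $|P|/8$ vertices of $P$ is missed by $S$ with probability at most $e^{-t/8}$. So, except with probability $n^{2k}e^{-t/8}\le e^{-3}<1/16$, every set $Y(u,F)$ that $S$ misses has at most $|P|/8$ vertices.

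Suppose that this holds. Given $u$, let $F$ be the set of edges that enter $Z_u$, so $|F|<k$. No vertex outside $Z_u$ reaches $u$ in $G-F$. Hence the SCC of $u$ in $G-F$ is its SCC in $G[Z_u]$, and $Y(u,F)\subseteq Z_u\setminus M_x(u)$. The set $Z_u$ avoids $S\setminus M_x(u)$, so $S$ misses $Y(u,F)$, and $|Y(u,F)|\le|P|/8$. By Lemma~\ref{lem:scc}, every vertex of $P$ with the label of $u$ lies in $M_x(u)$ or in $Y(u,F)$.
\end{proof}

It remains to control $|M_x(u)\cap P|$, and this is where the reverse graph is needed. Call an ordered pair $(x,u)\in P\times P$ \emph{good} if at least one of the following holds:
\begin{itemize}
\item[(a)] $x\kec u$;
\item[(b)] $\lambda(x,u)<k$ and $|M_x(u)\cap P|\le|P|/2$;
\item[(c)] $\lambda(u,x)<k$ and $|M^R_x(u)\cap P|\le|P|/2$.
\end{itemize}

\begin{lemma}
\label{lem:good}
At least half of the pairs in $P\times P$ are good.
\end{lemma}
\begin{proof}
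It is enough to show that, for any $u,v\in P$, one of $(u,v)$ and $(v,u)$ is good. This is clear if $u\kec v$. Otherwise we may assume $\lambda(u,v)<k$. The complement of $M_u(v)$ contains $u$, avoids $v$, and is entered by $\lambda(u,v)$ edges of $G^R$. So it is a minimum $(v,u)$-cut of $G^R$, and it contains $M^R_v(u)$. Thus $M_u(v)$ and $M^R_v(u)$ are disjoint, and one of them contains at most half of $P$. Then $(u,v)$ satisfies (b) or $(v,u)$ satisfies (c).
\end{proof}

\subsection{The Algorithm}

To process an update, we pass it to all the oracles and call \textsf{BuildBlocks}. This procedure keeps a family of disjoint \emph{pending} sets, which cover the vertices whose blocks have not yet been found.

\begin{algorithm}[h]
\DontPrintSemicolon
Start with the single pending set $V$.\;
\While{there are pending sets}{
 \ForEach{set $P$ that is pending at the start of this round}{
  Remove $P$, and choose a pivot $x\in P$ uniformly at random.\;
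  Let $S$ consist of $t$ independent uniform samples from $P$.\;
  For each $u\in P$, compute $\lab(u)$ in $G$ and $\lab^R(u)$ in $G^R$, using $x$ and $S$.\;
  Group the vertices of $P$ by the pair $\langle\lab(u),\lab^R(u)\rangle$.\;
  Record the group with the pair $\langle\top,\top\rangle$ as a block, and make the other groups pending.\;
 }
}
\caption{\textsf{BuildBlocks}$(k)$}
\end{algorithm}

\begin{lemma}
\label{lem:blocks-correct}
Procedure \textsf{BuildBlocks} records exactly the $k$-edge-connected blocks of $G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:invariant}, applied to $G$ and to $G^R$, the grouping never splits a block. So every pending set is a union of blocks. A vertex $u$ gets the pair $\langle\top,\top\rangle$ exactly when $\lambda(x,u)\ge k$ and $\lambda(u,x)\ge k$. Hence the recorded group is the block of $x$. This group is nonempty, so the procedure ends with every vertex in a recorded block.
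\end{proof}

\subsection{Running time of \textsf{BuildBlocks}}

\begin{lemma}
\label{lem:rounds}
W.h.p., \textsf{BuildBlocks} ends after $O(\log n)$ rounds.
\end{lemma}
\begin{proof}
Let $\Phi$ be the sum of $|P|^2$ over the pending sets. Equivalently, each vertex contributes the size of its pending set, or zero if its block has been recorded. Consider one pending set $P$, and condition on its pivot $x$. Let $(x,u)$ be a good pair. In case (a), the contribution of $u$ drops to zero. In cases (b) and (c), Lemma~\ref{lem:sample} for $G$ or for $G^R$ shows that it drops to at most $5|P|/8$ with probability at least $15/16$. No contribution ever increases. By Lemma~\ref{lem:good}, a random pivot forms a good pair with at least $|P|/2$ vertices in expectation. So the expected decrease of $\Phi$ due to $P$ is at least
\[
\frac{|P|}{2}\cdot\frac{15}{16}\cdot\frac{3|P|}{8}>\frac{|P|^2}{6}.
\]
After $r$ rounds, the expectation of $\Phi$ is therefore at most $(5/6)^rn^2$. Since $\Phi\ge1$ while any set is pending, the lemma follows from Markov's inequality.
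\end{proof}

\begin{lemma}
\label{lem:label-time}
A label has $O(k^3\log n)$ words and can be computed in $O(k^{4+\rho}n^\rho\log^3n)$ time.
\end{lemma}
\begin{proof}
The query $\flow(kx,ku)$ tells us whether the label is $\top$, and gives $j$ if it is not. By Lemma~\ref{lem:member}(i), a sampled vertex $y$ is in $M_x(u)$ exactly when $\flow(kx+y,ku)>j$. So $t$ queries give $S_u$, and one more gives the key, which has $O(k^2t)$ words. By Lemma~\ref{lem:oracle}, all of this takes $O(tk^2(kn)^\rho)$ time.

To find the anchor $w_i$, it suffices by Lemma~\ref{lem:selector} to know which test sets $J$ of $\sel_i$ meet $T_i=M(kx,ku)\setminus Z(kx+u,B_i)$. By Lemmas~\ref{lem:layers} and~\ref{lem:defined}, $J$ meets $T_i$ exactly when
\[
\varphi_{G\langle J\rangle}\bigl(kx'+u'+kx'',\ B_i'+ku''\bigr)>i+j .
\]
Here $i+j<2k$, and the second multiset has $i+k<2k$ elements. So one query to the $2k$-oracle of $G\langle J\rangle$ decides the inequality. The first multiset has three distinct vertices and the second at most $k$, so this query takes $O(k^3(kn)^\rho)$ time. There are at most $k$ anchors, and each needs $O(\log^3n)$ such queries.
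\end{proof}

Updating the $O(k\log^3n)$ oracles takes $O(k^{4+\rho}n^{1+\rho}\log^3n)$ time. A round computes at most $2n$ labels, and this dominates the cost of sorting them. As before, we stop if the number of rounds exceeds the bound of Lemma~\ref{lem:rounds}. This proves our second main result.

\begin{theorem}
\label{thm:blocks}
After $k(kn)^{\omega+o(1)}$ preprocessing time, the $k$-edge-connected blocks of a digraph with $n$ vertices can be maintained under edge insertions and deletions in
\[
O(k^{4+\rho}n^{1+\rho}\log^4n)=O(k^{4.529}n^{1.529})
\]
worst-case time per update. The algorithm is correct w.h.p.\ against an adaptive adversary.
\end{theorem}

\section{Dominance and connectivity queries}
\label{sec:queries}

We finish by showing how to answer the following queries between updates:
\begin{itemize}
\item[(a)] Decide whether $u$ dominates $v$, or whether $u\kec v$.
\item[(b)] List the dominator tree, the $k$-edge-connected blocks, the strong bridges, or the strong articulation points.
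\item[(c)] Given $u$ and $v$ in different blocks, find fewer than $k$ edges whose deletion leaves one of them unreachable from the other.
\end{itemize}

For (a), we number $D$ in preorder and in postorder after each update, and store with every vertex the smallest vertex of its block. This takes $O(n)$ time, after which both tests take constant time. The tree and the blocks are stored explicitly, so for (b) we only need the strong bridges and the strong articulation points. An edge $(u,v)$ is a \emph{bridge for $s$} if $v$ is reachable from $s$ and every path from $s$ to $v$ uses this edge.

\begin{property}[\cite{ILS12}]
\label{prop:strong}
Let $s$ be any vertex of a strongly connected digraph $H$. An edge is a strong bridge of $H$ if and only if it is a bridge for $s$ in $H$ or its reversal is a bridge for $s$ in $H^R$. A vertex $v\ne s$ is a strong articulation point of $H$ if and only if it has a child in the dominator tree of $H$ or in that of $H^R$, both with start vertex $s$.
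\end{property}

\begin{lemma}
\label{lem:bridge}
Let $v\ne s$ be reachable from $s$. A bridge for $s$ enters $v$ if and only if $\lambda(d(v),v)=1$, and in that case it is the edge $(d(v),v)$.
\end{lemma}
\begin{proof}
If $(u,v)$ is a bridge for $s$, it is the last edge of every simple path from $s$ to $v$, so $u=d(v)$. Some path from $s$ to $u$ avoids $v$, so every path from $u$ to $v$ must use this edge, and $\lambda(u,v)=1$. Conversely, if $\lambda(d(v),v)=1$, then some edge lies on all paths from $d(v)$ to $v$. By Lemma~\ref{lem:between}, the only vertices common to these paths are $d(v)$ and $v$. So the edge is $(d(v),v)$, and it lies on every path from $s$ to $v$.
\end{proof}

We maintain the SCCs by Theorem~\ref{thm:blocks} with $k=1$, together with $2$-oracles for $G$, for $G^R$, and for their split graphs. After an update we process each SCC $C$ with $|C|\ge2$ as follows. Choose $s\in C$. Paths between vertices of $C$ stay in $C$, so \textsf{BuildTree}$(s,C)$ on $G$ and on $G^R$ returns the two dominator trees of $G[C]$. By Property~\ref{prop:strong} and Lemma~\ref{lem:bridge}, another $O(|C|)$ queries give the strong bridges in $C$ and all its strong articulation points other than $s$. To test $s$, choose $u\in C\setminus\{s\}$, and use Lemma~\ref{lem:avoid} to check whether $u$ has paths avoiding $s$ to and from every vertex of $C\setminus\{s\}$. By Lemma~\ref{lem:tree-time}, the total over all SCCs is $O(n\log^2n)$ queries. Property~\ref{prop:strong} and Lemma~\ref{lem:bridge} also show that there are fewer than $2n$ strong bridges to list.

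For (c), two flow queries tell us which direction has a small cut; say $\lambda(u,v)<k$. We report the edges that enter $M=M(ku,kv)$. To find their tails, we maintain one more $2k$-oracle, for the graph $G^\circ$ obtained from $G$ by adding a new vertex $a^\circ$ for each $a\in V$ and an edge $(a^\circ,b)$ for each $(a,b)\in E$. No edge enters a new vertex. So a set $X$ is a minimizer of $(ku,kv)$ in $G^\circ$ exactly when $X\cap V$ is a minimizer in $G$ and $X$ contains every new vertex with an edge into $X\cap V$. The smallest minimizer in $G^\circ$ is therefore
\[
M\cup\{a^\circ: a\text{ has an edge into }M\}.
\]
We find this set with $O(n)$ queries, by Lemma~\ref{lem:member}(i). The tails we want are the vertices $a\notin M$ for which it contains $a^\circ$. There are fewer than $k$ of them, and we scan their outgoing edges in $O(kn)$ time.

\begin{theorem}
\label{thm:queries}
The strong bridges and the strong articulation points of a digraph with $n$ vertices can be maintained under edge insertions and deletions in $O(n^{1.529})$ worst-case time per update. With the update time of Theorem~\ref{thm:blocks}, queries of type (a) take $O(1)$ time, queries of type (b) take $O(n)$ time, and queries of type (c) take $O(k^{2.529}n^{1.529})$ time. All answers are correct w.h.p.\ against an adaptive adversary.
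\end{theorem}

\end{document}
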